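\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Sharp uniqueness for the quintic GP hierarchy]{The sharp uniqueness threshold for the 3D focusing quintic Gross-Pitaevskii hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range of unconditional uniqueness for the focusing quintic Gross-Pitaevskii hierarchy on $\R^3$ in the critical space $\dot{\mathfrak H}^1$. Solutions of size at most $M$ are determined by their initial data if and only if $M\le\|\nabla W\|_2$, where $W$ is the ground state. As the main step, we prove that every solution of the 3d focusing quintic NLS whose kinetic energy stays uniformly below that of $W$ scatters, with no assumption on its symmetry or its conserved energy.
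\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

We determine how large a solution of the 3d focusing quintic Gross-Pitaevskii (GP) hierarchy can be before uniqueness is lost.

The unknowns are the kernels $\gamma^{(k)}(t,\underline x_k;\underline x_k')$, $k\in\mathbb N$, of non-negative trace class operators on $L^2_{sym}(\R^{3k})$. They solve
\begin{equation}\label{GP}
i\partial_t\gamma^{(k)}=(-\Delta_{\underline x_k}+\Delta_{\underline x_k'})\gamma^{(k)}+\lambda\sum_{j=1}^kB_{j;k+1,k+2}\gamma^{(k+2)},
\end{equation}
where $\lambda=1$ in the defocusing case, $\lambda=-1$ in the focusing case, and
\[
B_{j;k+1,k+2}\gamma^{(k+2)}=\gamma^{(k+2)}(\underline x_k,x_j,x_j;\underline x_k',x_j,x_j)-\gamma^{(k+2)}(\underline x_k,x_j',x_j';\underline x_k',x_j',x_j').
\]
A \emph{mild solution} is a solution of the Duhamel form of \eqref{GP}. A sequence $\{\gamma^{(k)}\}$ is \emph{admissible} if $\Tr\gamma^{(k)}=1$ and $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$ for all $k$. It is a \emph{limiting hierarchy} if it is the weak-$*$ limit of the marginals of bosonic $N$-particle density matrices as $N\to\infty$. Put $R^{(k,1)}=\prod_{j=1}^k(-\Delta_{x_j})^{1/2}(-\Delta_{x_j'})^{1/2}$. We say that a solution on $[0,T)$ has \emph{size at most $M$} if
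\begin{equation}\label{size}
\Tr|R^{(k,1)}\gamma^{(k)}(t)|\le M^{2k}\qquad\text{for all }k\in\mathbb N,\ t\in[0,T).
\end{equation}
Having finite size means belonging to the scaling-critical class $L^\infty_t\dot{\mathfrak H}^1$.

Hong, Taliaferro and Xie \cite{HTX} proved uniqueness for sufficiently small $M$ and asked whether smallness can be removed. For $\lambda=1$ it can, by a recent theorem of Chen, Holmer and Shen \cite{CHS}. We settle the case $\lambda=-1$. Let
\[
W(x)=(1+|x|^2/3)^{-1/2},\qquad M_*:=\|\nabla W\|_2=3^{3/4}\pi/2 .
\]

\begin{thm}[Uniqueness up to the ground state]\label{main}
Let $\lambda=-1$. For given initial data, there is at most one mild solution of \eqref{GP} on $[0,T)$ which has size at most $M_*$ and is, for each $t$, admissible or a limiting hierarchy.
\end{thm}

\begin{thm}[Non-uniqueness above the ground state]\label{sharp}
Let $\lambda=-1$, $M>M_*$ and $0<T<\infty$. There are two different admissible mild solutions on $[0,T)$ of size at most $M$ with the same initial data. They can be chosen to be factorized. Alternatively, they can be chosen so that every $R^{(k,1)}\gamma^{(k)}(t)$ is a $C^\infty$ function of $t$ in trace norm.
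\end{thm}

Factorized solutions $(|u\ra\la u|)^{\otimes k}$ of the focusing hierarchy come from the NLS
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=-F(u),\qquad F(u):=|u|^4u .
\end{equation}
A solution is \emph{strong} if it lies in $C_t\dot H^1\cap L^{10}_{t,x}$ on compact time intervals. Most of the work for Theorem \ref{main} goes into the following result.

\begin{thm}[Scattering below the kinetic energy of $W$]\label{scat}
For each $M<M_*$ there is $C(M)<\infty$ such that every strong solution of \eqref{NLS} on an interval $J$ with $\sup_J\|\nabla u(t)\|_2\le M$ satisfies $\|u\|_{L^{10}(J\times\R^3)}\le C(M)$.
\end{thm}

\subsection{Related works}

Uniqueness for GP hierarchies is a central step in the derivation of NLS from many-body dynamics by Erd\H os, Schlein and Yau \cite{ESY}; see also \cite{KlM}, and \cite{CP} for the quintic case. T. Chen, Hainzl, Pavlovi\'c and Seiringer \cite{CHPS} brought the quantum de Finetti theorem to this problem, and \cite{HTX} follows their approach. X. Chen and Holmer \cite{CH} treated large energy-critical solutions under a uniform frequency localization hypothesis. Ammari, Liard and Rouffort \cite{ALR} showed that uniqueness of weak solutions of NLS implies uniqueness for the hierarchy, and also gave an example of a critical hierarchy without uniqueness. The defocusing theorem of \cite{CHS} combines their principle with a weak uniqueness result for NLS, which uses the sign of the energy and the global theory of \cite{CKSTT}.

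Scattering below the ground state was proved by Kenig and Merle \cite{KM} for radial data, by Killip and Visan \cite{KV} in dimensions $d\ge5$, and by Dodson \cite{D} for $d=4$. Theorem \ref{scat} is the case $d=3$ of the conjecture as formulated in \cite{KV}. In this dimension, Su and Zhao \cite{SZ} recently proved scattering under the additional assumption $E(u)<E(W)$, where $E(u)=\frac12\|\nabla u\|_2^2-\frac16\|u\|_6^6$; see also Chung and Han \cite{ChH}. M. Chen and Wang \cite{CW} classified the corresponding solutions with $E(u)=E(W)$. These results are not enough for Theorem \ref{main}, because the ball $\{\|\nabla\phi\|_2\le M\}$ lies in $\{E\le E(W)\}$ only when $M^2\le\frac23M_*^2$.

\subsection{Strategy of the proof}

As in \cite{ALR}, we write a solution of \eqref{GP} as a superposition of weak solutions of \eqref{NLS}. A Baire category argument shows that these are strong, provided that strong solutions of the same size cannot blow up. This reduces Theorem \ref{main} to Theorem \ref{scat}, and hence to the exclusion of an almost periodic solution $u$.

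In an interaction Morawetz identity, the Hessian of the weight is paired with the matrix
\[
\Theta(v):=\int\Big(\Re(\nabla\bar v\otimes\nabla v)-\tfrac13|v|^6I\Big)dx .
\]
The energy assumption makes $\Theta$ positive definite in \cite{SZ}, and gives it positive trace on every plane in \cite{CW}. A kinetic energy bound gives only $\tr\Theta>0$. For instance, $\Theta_{11}+\Theta_{22}<0$ for the multiples of $W(x_1,x_2,\sqrt2x_3)$ with gradient norm just below $M_*$.

Our main new observation is that long \emph{time averages} of $\Theta(u(t))$ are nevertheless almost non-negative. The time-integrated stress is nearly divergence free and lives on a set which is thinner than a surface. This forces its mean to be close to an average of rank one matrices. We prove this directly, in the spirit of Allard's constancy lemma \cite{Al} and the structure theorems of \cite{DR,ADHR}.

To use this fact we need a uniformly elliptic weight, which grows like $|x|^{1+\eta}$. We pay for the extra growth with a power gain at low frequencies. The frequency-localized Morawetz scheme goes back to \cite{CKSTT,KV2}. From \cite{SZ} we take the $L^4$ bound, the freezing of the Hessian near the concentration point, and the idea of a density-dependent radius whose motion contributes a square.

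\subsection{Notation}

The multiplier $P_{\le\nu}$ has a smooth radial symbol, equal to $1$ for $|\xi|\le\nu$ and to $0$ for $|\xi|\ge2\nu$, and $P_{>\nu}=1-P_{\le\nu}$. The multipliers $Q_j$, $j\in\mathbb Z$, have smooth real radial symbols $q(2^{-j}\xi)$ supported in $2^{j-1}\le|\xi|\le2^{j+1}$, with $\sum_jQ_j^2=1$. We put $v_j=Q_jv$ and $\la f,g\ra=\int\bar fg$. For a real vector field $b$ we set
\[
p(v)=\Im(\bar v\nabla v),\qquad X_b=b\cdot\nabla+\tfrac12\dv b,\qquad Db:\Sigma=\textstyle\sum_{k,l}\partial_kb_l\,\Sigma_{lk}.
\]
If $i\partial_tv+\Delta v=-G$, the local momentum law reads
\begin{equation}\label{mom}
\frac d{dt}\int b\cdot p(v)=2\int Db:\Re(\nabla\bar v\otimes\nabla v)-\frac12\int(\Delta\dv b)|v|^2-2\Re\la G,X_bv\ra ,
\end{equation}
and $\Re\la F(v),X_bv\ra=\frac13\int(\dv b)|v|^6$. The sharp Sobolev inequality is
\begin{equation}\label{sob}
\|v\|_6^6\le M_*^{-4}\|\nabla v\|_2^6 .
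\end{equation}

\subsection{Organization of the paper}

Section \ref{outline} reduces Theorems \ref{main} and \ref{scat} to Proposition \ref{key}. The example for Theorem \ref{sharp} is in Section \ref{example}. Section \ref{stress} treats the time averages of $\Theta$, and Section \ref{proofkey} proves Proposition \ref{key}. The low frequency estimates used there are proved in Appendix \ref{app}.

\section{Outline of the Proof}\label{outline}

\subsection{Setup}

We use the endpoint Strichartz estimates \cite{KT} and the standard local theory of \eqref{NLS}; see \cite{KM,KV}. The strong flow $\Phi_t$ is jointly continuous on its open domain, in $\dot H^1$ and in $H^1$. It conserves energy, and for $H^1$ data also mass and momentum. A maximal solution with finite $L^{10}_{t,x}$ norm is global and scatters, and this norm diverges at any finite endpoint of the lifespan. The $L^{10}_{t,x}$ and $L^\infty_t\dot H^1$ norms control all Strichartz norms of $\nabla u$. In particular $\nabla u\in L^2_tL^6_x$ and $\nabla F(u)\in L^2_tL^{6/5}_x$ locally in time, which justifies our uses of \eqref{mom} by mollification.

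We also use stability. Suppose that $w$ is bounded in $L^\infty_t\dot H^1\cap L^{10}_{t,x}$ on $J$ and solves \eqref{NLS} up to an error $e$. If $\|\nabla e\|_{L^2_tL^{6/5}_x}$ is small enough in terms of these bounds, then the strong solution which agrees with $w$ at one time exists on $J$ and is as close to $w$ as we like in both norms.

A \emph{weak solution} is a weakly continuous map $u:[0,T]\to H^1$ which solves \eqref{NLS} in the sense of distributions.

\begin{prop}\label{weak}
Every weak solution with $\sup_t\|\nabla u(t)\|_2\le M_*$ is strong.
\end{prop}

\subsection{Quantum de Finetti theorem and superposition}

By the strong and weak quantum de Finetti theorems \cite{LNR}, an admissible or limiting hierarchy has the form
\begin{equation}\label{dF}
\gamma^{(k)}=\int(|\phi\ra\la\phi|)^{\otimes k}d\mu(\phi),\qquad k\in\mathbb N,
\end{equation}
for a unique phase-invariant Borel probability measure $\mu$ on the unit ball of $L^2$. We combine this with the following result.

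\begin{thm}[Superposition principle, {\cite[Theorem 7.1]{AT}}]\label{super}
Let $c$ be a Borel vector field on $\R^{\mathbb N}$ whose components are bounded. Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous family of probability measures with $\frac d{dt}\int f\,d\mu_t=\int c\cdot\nabla f\,d\mu_t$ for all $C^1_b$ functions $f$ of finitely many coordinates. Then there is a probability measure on $C([0,T];\R^{\mathbb N})$ with time marginals $\mu_t$ which is carried by coordinatewise absolutely continuous solutions of $\dot z=c(z)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{weak}]
We work on $[0,T']$ with $T'<T$. Let $\mu_t$ represent the solution as in \eqref{dF}. Then \eqref{size} says that $\int\|\nabla\phi\|_2^{2k}d\mu_t\le M_*^{2k}$ for all $k$. So $\mu_t$ is carried by
\[
\mathbb B=\{\|\phi\|_2\le1,\ \|\nabla\phi\|_2\le M_*\},
\]
which is compact in the weak topology. Let $e_n$ be the Hermite basis. The coordinates $z_n=\la e_n,\phi\ra$ embed $\mathbb B$ in $\mathbb C^{\mathbb N}$. The functions $c_n(\phi)=i\la e_n,\Delta\phi+F(\phi)\ra$ are continuous on $\mathbb B$ by Rellich's theorem, and we extend them by zero.

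Testing \eqref{GP} against tensor products of the $e_n$ gives
\[
\int f\,d\mu_t-\int f\,d\mu_0=\int_0^t\!\!\int\sum_n(c_n\partial_{z_n}f+\bar c_n\partial_{\bar z_n}f)\,d\mu_s\,ds
\]
for every monomial $f$ of equal degree in $z$ and $\bar z$. For the other monomials both sides vanish by phase invariance. By polynomial approximation, $\mu_t$ is weakly continuous and the identity holds for all $C^1$ functions of finitely many coordinates.

Apply Theorem \ref{super}. Almost every path lies in the compact set $\mathbb B$ at all rational times, hence at all times. It is a weak solution, because the span of the $e_n$ is dense in $H^1$. By Proposition \ref{weak} it is strong. Thus $\mu_t=(\Phi_t)_\#\mu_0$, which depends only on the initial data.
\end{proof}

\subsection{Reduction to strong solutions}

In this subsection we assume Theorem \ref{scat}.

\begin{lemma}\label{endpoint}
A strong $H^1$ solution on $[0,T)$, $T<\infty$, with $\sup_t\|\nabla u(t)\|_2\le M_*$ extends strongly to $[0,T]$.
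\end{lemma}

\begin{proof}
The solution is bounded in $H^1$ and Lipschitz in $H^{-1}$. So as $t\to T$ it converges to some $u^*$, strongly in $L^2$ and weakly in $H^1$. If $u^*=0$, then $u=0$ by conservation of mass. Otherwise let $v(t)=\Phi_{t-T}u^*$ and $w=u-v$. Then
\[
\|\nabla w(t)\|_2^2=\|\nabla u(t)\|_2^2-\|\nabla u^*\|_2^2+o(1),
\]
so $\limsup_{t\to T}\|\nabla w(t)\|_2<M$ for some $M<M_*$.

Suppose that $u$ does not extend. For $t_0$ close to $T$ there is then an interval $J=[t_0,t_1]\subset[0,T)$ with $\|w\|_{L^{10}(J\times\R^3)}=C(M)+1$. The Strichartz norms of $\nabla u$ and $\nabla v$ on $J$ are bounded independently of $t_0$. Hence, on $J$,
\[
\|\nabla(F(u)-F(v)-F(w))\|_{L^2_tL^{6/5}_x}\lesssim\|\nabla v\|_{L^{10}_tL^{30/13}_x}\to0\qquad(t_0\to T).
\]
Stability gives a strong solution on $J$ with gradient norm at most $M$ and $L^{10}_{t,x}$ norm larger than $C(M)$. This contradicts Theorem \ref{scat}.
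\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
We first recall from \cite[\S16]{CKSTT} why $u$ is strong near any time $t_0$ at which it is norm continuous. Let $v(t)=\Phi_{t-t_0}u(t_0)$. On a short interval $J$ around $t_0$, both $u$ and $v$ are within $\ep$ in $L^6$ of a fixed bounded function $g$. Therefore
\[
\|u-v\|_{L^\infty_tL^2_x\cap L^2_tL^6_x}\lesssim\ep^4\|u-v\|_{L^2_tL^6_x}+|J|\|g\|_\infty^4\|u-v\|_{L^\infty_tL^2_x}.
\]
Taking $\ep$ and then $|J|$ small gives $u=v$ on $J$.

Let $Z\subset[0,T]$ be the closed set of times near which $u$ is not strong, and suppose that $Z\neq\emptyset$. The function $\|u(t)\|_{H^1}$ is lower semicontinuous, so by Baire's theorem its restriction to $Z$ has a point of continuity $t_0$. By weak continuity, $u|_Z$ is norm continuous at $t_0$.

For $t\notin Z$, let $t'$ be the point of $Z$ between $t_0$ and $t$ which is closest to $t$. Lemma \ref{endpoint}, or its time reversal, shows that $u$ is strong on the closed interval joining $t'$ and $t$. Thus $u(t)=\Phi_{t-t'}u(t')$, and this tends to $u(t_0)$ in $H^1$ as $t\to t_0$. So $u$ itself is norm continuous at $t_0$, which contradicts $t_0\in Z$.
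\end{proof}

\subsection{Reduction to an almost periodic solution}

The next theorem is proved in all dimensions $d\ge3$ in \cite[Sections 3--5 and Lemma 1.18]{KV}.

\begin{thm}[Killip-Visan]\label{KVthm}
If Theorem \ref{scat} fails, there is a global strong solution $u\neq0$ with the following properties.
\begin{enumerate}
\item $M_c:=\sup_t\|\nabla u(t)\|_2<M_*$, and every maximal solution $v$ with $\sup_t\|\nabla v(t)\|_2<M_c$ has finite $L^{10}_{t,x}$ norm.
\item There are $N(t)\ge1$ and $x(t)\in\R^3$ such that the functions $N(t)^{-1/2}u(t,x(t)+\cdot/N(t))$, $t\in\R$, have compact closure $\cC$ in $\dot H^1$.
\item Weakly in $\dot H^1$, and for both signs,
\begin{equation}\label{nowaste}
u(t)=-i\lim_{T\to\pm\infty}\int_t^Te^{i(t-s)\Delta}F(u(s))\,ds .
\end{equation}
\end{enumerate}
\end{thm}

From now on, except in Section \ref{example}, $u$ is this solution, and constants may depend on it. We round $N(t)$ to a power of $2$. By \eqref{sob} and conservation of energy, $0\notin\cC$ and
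\begin{equation}\label{trace}
\tr\Theta(u(t))=\|\nabla u(t)\|_2^2-\|u(t)\|_6^6\gtrsim1 .
\end{equation}
By compactness, there is $\Lambda_0$ such that
\begin{equation}\label{conc}
\int_{|x-x(t)|\le\Lambda_0/N(t)}|u(t)|^2\gtrsim N(t)^{-2},\qquad\lim_{\nu\to0}\sup_t\|\nabla P_{\le\nu N(t)}u(t)\|_2=0 .
\end{equation}

\begin{lemma}\label{ap}
(i) If $|t-t_0|\le SN(t_0)^{-2}$, then $N(t)\sim_SN(t_0)$ and $|x(t)-x(t_0)|\lesssim_SN(t_0)^{-1}$.

(ii) The ratio $q_\Lambda(v):=|\int_{|x|\le\Lambda}p(v)|\big/\|v\|_{L^2(|x|\le\Lambda)}$ tends to $0$ as $\Lambda\to\infty$, uniformly for $v\in\cC$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the group of translations and $\dot H^1$ dilations. If $v_n\in\cC$ and $g_n\to\infty$ in $\mathcal G$, then $g_nv_n\rightharpoonup0$. Since $0\notin\cC$, a sequence $g_nv_n$ can converge in norm only if $g_n$ stays in a compact set. In particular $\mathcal G\cC$ is closed. By continuity of the flow, a maximal solution $v$ with $v(0)\in\cC$ stays in $\mathcal G\cC$.

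At a finite endpoint $T_*$ of its lifespan, the frequency scale of $v$ would tend to infinity, so that $v(t)\rightharpoonup0$. Duhamel's formula and Strichartz would give $\|v(t)\|_2\lesssim|T_*-t|^{1/2}$, contradicting conservation of mass. So $v$ is global, the set $\{\Phi_t\phi:|t|\le S,\ \phi\in\cC\}$ is compact, and (i) follows.

Since $\|v(t)\|_6\gtrsim1$, the solution $v$ does not scatter. If it has finite mass, its momentum is zero. Otherwise a Galilean boost would lower $\|\nabla v(t)\|_2^2$ by a fixed amount at all times, contradicting (1). For $\Lambda'\ge\Lambda\ge\Lambda_0$, Cauchy-Schwarz gives
\[
q_{\Lambda'}(v)\le q_\Lambda(v)\frac{\|v\|_{L^2(|x|\le\Lambda)}}{\|v\|_{L^2(|x|\le\Lambda')}}+\|\nabla v\|_{L^2(|x|>\Lambda)} .
\]
Hence $q_\Lambda(v)\to0$ for each $v\in\cC$, whether its mass is finite or infinite. The condition $q_\Lambda(v)+\|\nabla v\|_{L^2(|x|>\Lambda)}<\ep$ is open in $v$ and implies $q_{\Lambda'}(v)<\ep$ for all $\Lambda'\ge\Lambda$. Compactness now gives (ii).
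\end{proof}

Set
\[
K(T):=\sup_{|J|=T}\int_J\|u(t)\|_4^4\,dt,\qquad f(t):=\|F(u(t))\|_1\lesssim\|u(t)\|_4^2 .
\]
Lemma \ref{L4} below gives $K(T)\lesssim T$. The heart of the proof is the following improvement.

\begin{prop}\label{key}
For $T\ge1$, we have $K(T)\lesssim T^{2/5}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{scat}, assuming Proposition \ref{key}]
We pair the two formulas in \eqref{nowaste}, as in the double Duhamel argument of \cite{CKSTT,KV}. For $j\le0$, the dispersive estimate gives
\[
\|u_j(t)\|_2^2\lesssim\int_0^\infty\!\!\int_0^\infty\frac{f(t+s)f(t-s')}{(4^{-j}+s+s')^{3/2}}\,ds\,ds'\lesssim\sum_{\substack{\tau\ge4^{-j}\\ \tau\text{ dyadic}}}\tau^{-1/2}K(\tau)\lesssim2^{j/5}.
\]
So $u$ has finite mass, and $\|P_{\le\nu}u(t)\|_2^2\lesssim\nu^{1/5}$ for all $t$ and $\nu\le1$. By \eqref{conc}, $\|u(t)\|_4^4\gtrsim N(t)^{-1}$. Hence Proposition \ref{key} also gives times $t_n$ with $N(t_n)\to\infty$. By \eqref{conc} again, $\|P_{>\nu}u(t_n)\|_2\to0$ for each $\nu$. The conserved mass of $u$ is therefore zero, a contradiction.
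\end{proof}

\section{Example of non-uniqueness}\label{example}

We let a bubble emerge from small data, as Tao \cite{Tao} did for the mass-critical equation. The input is the following part of \cite[Theorem 1.1]{Sch}.

\begin{thm}[Schmid]
For every small $\delta>0$ there are $T_0\in(0,\infty)$ and a solution $v\in C([0,T_0);\dot H^1\cap\dot H^2)$ of \eqref{NLS} of the form
\[
v(t,x)=e^{i\alpha(t)}\ell(t)^{1/2}W(\ell(t)x)+\zeta(t,x),\qquad\sup_t\|\nabla\zeta(t)\|_2\le\delta,
\]
where, as $t\to T_0$, we have $\ell(t)\to\infty$ and $\zeta(t)\to\zeta_*$ in $\dot H^1$ for some $\zeta_*\in H^1$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $\delta<M-M_*$ small and put $u^1(t)=\overline{v(T_0-t)}$ for $0<t\le T_0$. Then $u^1(t)\rightharpoonup\phi_0:=\overline{\zeta_*}$ as $t\to0$. Passing to the limit in Duhamel's formula gives
\[
u^1(t)=e^{it\Delta}\phi_0+i\int_0^te^{i(t-s)\Delta}F(u^1(s))\,ds .
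\]
Since $F(u^1)\in L^\infty_tL^{6/5}_x$, Strichartz gives $u^1\in C([0,T_0];L^2)$. Its mass is constant and nonzero. After an $\dot H^1$ rescaling, which changes $T_0$, we may assume that the mass is $1$.

Let $u^2(t)=\Phi_t\phi_0$. By small data theory it is global, with $\|\nabla u^2(t)\|_2\le2\delta$. Extend $u^1$ by $u^2$ for $t\le0$. Both functions are weak solutions of mass $1$ with gradient norm below $M$, and $\|\nabla u^1(t)\|_2\ge M_*-\delta>2\delta$ for $t>0$.

For $s\in J:=(\max\{0,T-T_0\},T)$, the sequences $(|u^i(t-s)\ra\la u^i(t-s)|)^{\otimes k}$, $i=1,2$, are admissible mild solutions on $[0,T)$ of size at most $M$. They agree at $t=0$, and the first has larger kinetic energy for $t>s$. The hierarchy is linear, so we may also average them in $s$ against a probability density in $C_c^\infty(J)$. This gives the pair which is smooth in time.
\end{proof}

Multiplication of $\gamma^{(k)}$ by $(-1)^{\lfloor k/2\rfloor}$ reverses the sign of $\lambda$. So the same example shows that uniqueness for large defocusing solutions fails among self-adjoint sequences which are not required to be non-negative.

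\section{The time-averaged stress}\label{stress}

The goal of this section is the following statement.

\begin{prop}\label{psd}
Let $\ep>0$. If $S$ is large enough, then for every $t_0$ and $J=[t_0,t_0+SN(t_0)^{-2}]$,
\[
\int_J\Theta(u(t))\,dt\ge-\ep|J|\,I .
\]
\end{prop}

\subsection{A momentum law with integrable stress}

The usual stress tensor contains $\Delta|u|^2$, whose $L^1$ norm is not controlled by the energy. We avoid this by using the momentum density $\sum_jp(u_j)$.

\begin{lemma}\label{LP}
There is a continuous map $\Sigma:\dot H^1\to L^1(\R^3;\R^{3\times3})$ with $\int\Sigma(v)=\Theta(v)$ and
\[
\Sigma\big(N^{1/2}v(N(\cdot-y))\big)=N^3\Sigma(v)(N(\cdot-y)),\qquad N\in2^{\mathbb Z},\ y\in\R^3,
\]
with the following property. For each $J=[t_1,t_2]$ there is a vector field $V_J$ such that, for $b\in C_c^\infty$,
\begin{equation}\label{VJ}
\int_J\!\int Db:\Sigma(u(t))\,dx\,dt=\int b\cdot V_J,\qquad\|V_J\|_1\lesssim\sum_j\min\{2^{-j},2^j|J|\}\sup_{t\in J}\|\nabla u_j(t)\|_2 .
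\end{equation}
\end{lemma}

\begin{proof}
Put $V_J=\frac12\sum_j[p(u_j(t_2))-p(u_j(t_1))]$. Its bound follows from $\|u_j\|_2\sim2^{-j}\|\nabla u_j\|_2\lesssim2^{-j}$ and $\|\partial_tu_j\|_2\lesssim2^j$. Write $v=u(t)$ and $F=F(v)$. By \eqref{mom}, $\int b\cdot V_J$ is the time integral of
\[
\sum_j\int Db:\Big[\Re(\nabla\bar v_j\otimes\nabla v_j)-\big(\tfrac14\Delta|v_j|^2+\tfrac12\Re\bar F_jv_j\big)I\Big]-\sum_j\Re\la F_j,b\cdot\nabla v_j\ra .
\]
Recall that $\sum_j\|Q_jg\|_{6/5}^2\lesssim\|g\|_{6/5}^2$. So the brackets are absolutely summable in $L^1$, and their total integral is $\Theta(v)-\frac16\|v\|_6^6I$. The second sum converges absolutely in $L^1(J)$, since $\nabla F\in L^2_tL^{6/5}_x$. For almost every $t$ we have $\nabla v\in L^6$, and then
\[
-\sum_j\Re\la F_j,b\cdot\nabla v_j\ra=\frac16\int(\dv b)|v|^6-\sum_{i,j}\Re\la Q_i^2F,[Q_j,b]\cdot\nabla v_j\ra .
\]
We claim that the $(i,j)$ term equals $\int Db:\Sigma_{ij}$, where
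\begin{equation}\label{Sij}
\|\Sigma_{ij}\|_1\lesssim2^{-|i-j|}\|F_i\|_{6/5}\|\nabla v_j\|_2,\qquad\sum_j\int\Sigma_{ij}=0 .
\end{equation}

Let $|i-j|\le3$, and let $k_j$ be the kernel of $Q_j$. In
\[
[Q_j,b]\cdot\nabla v_j(x)=\int k_j(x-y)(b(y)-b(x))\cdot\nabla v_j(y)\,dy,
\]
write $b(y)-b(x)$ as the integral of $Db$ along the segment. This defines $\Sigma_{ij}$, with
\[
\|\Sigma_{ij}\|_1\lesssim\|F_i\|_{6/5}\||z|k_j\|_1\|\nabla v_j\|_6\lesssim\|F_i\|_{6/5}\|\nabla v_j\|_2 .
\]
The integral of $\Sigma_{ij}$ is found by taking $b$ linear. In that case $[Q_j,b]Q_j$ is a multiplier whose symbol is linear in $\nabla_\xi(q(2^{-j}\xi)^2)$. On the frequency support of $Q_i$, these symbols sum to zero over $|j-i|\le3$.

Let $|i-j|>3$. Then $Q_iQ_j=0$, and the term is $-\int b\cdot G$ with $G=\Re(\overline{Q_i^2F}\,\nabla Q_j^2v)$. The frequencies of $G$ have size comparable to $2^{\max\{i,j\}}$. So $\Sigma_{ij}=D\Delta^{-1}G$ has integral zero and norm $\lesssim2^{-\max\{i,j\}}\|G\|_1$. We estimate $G$ by H\"older in $L^{6/5}\times L^6$ if $i>j$, and in $L^2\times L^2$ if $i<j$. Bernstein's inequality then gives \eqref{Sij}.

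For any $v\in\dot H^1$, define $\Sigma(v)$ as the sum of the brackets plus $\frac16|v|^6I-\sum_{i,j}\Sigma_{ij}$. This is a sum of bounded real bilinear expressions in $v\in\dot H^1$ and $F(v)\in L^{6/5}$, so it is continuous. The scaling law holds by construction.
\end{proof}

\subsection{Nearly divergence free fields on thin sets}

Fix $C_0$. An \emph{atom} is a matrix field $\Sigma_a\in L^1$, supported in a given ball $B(x_a,r_a)\subset\R^3$, such that
\[
\int\Sigma_a=m_aY_a,\qquad m_a>0,\qquad Y_a\text{ symmetric},\qquad\tr Y_a=1,\qquad\|\Sigma_a\|_1\le C_0m_a .
\]
A \emph{configuration} is a finite nonempty family of atoms together with fields $G,V\in L^1$ such that
\begin{equation}\label{config}
\sum_a\int Db:\Sigma_a=\int Db:G+\int b\cdot V\qquad\text{for all }b\in C_c^\infty .
\end{equation}
By a cutoff, this extends to smooth $b$ with $b$ and $Db$ bounded. The \emph{mass}, \emph{mean} and \emph{defect} of the configuration are
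\[
m=\sum_am_a,\qquad\frac1m\sum_am_aY_a,\qquad\frac1m\Big(\|G\|_1+\|V\|_1\Big(\sum_ar_a^2\Big)^{1/2}\Big).
\]

\begin{lemma}\label{thin}
Let $\mathcal S$ be the set of limits of means of configurations whose defects tend to zero. Every matrix in $\mathcal S$ is non-negative.
\end{lemma}

\begin{proof}
The set $\mathcal S$ is compact and consists of symmetric matrices of trace one. So it suffices to show that each extreme point $Y$ of its convex hull has rank one. Suppose not. After a rotation, $Y$ is diagonal with $Y_{11}Y_{22}\ne0$. Let $\pi x=(x_1,x_2)$. We identify functions on $\R^2$ with their compositions with $\pi$.

Since $Y\in\mathcal S$, there is a sequence of configurations with means tending to $Y$ and defects at most $\ep^2$, where $\ep\to0$. Mean and defect are invariant under dilation and under multiplication by positive constants. So we may assume that
\[
m=1,\qquad\sum_ar_a^2=\ep^2,\qquad\|G\|_1\le\ep,\qquad\|V\|_1\le\ep .
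\]

\emph{Step 1: an open set.} Let $\mu$ be the image under $\pi$ of $\sum_am_a\delta_{x_a}+|G|\,dx$, and let
\[
\Omega=\{y\in\R^2:\mu(B(y,r))>r^2\text{ for some }r>0\}\cup\bigcup_aB(\pi x_a,r_a/\ep).
\]
This set is open, and $|\Omega|\lesssim1$ by the maximal inequality. With $d(y)=\operatorname{dist}(y,\Omega^c)$, we have
\begin{equation}\label{CZ}
r_a\le\ep\,d(x_a),\qquad\mu(B(y,r))\le r^2\quad\text{for }y\notin\Omega,\ r>0 .
\end{equation}

\emph{Step 2: localization.} Fix $\kappa\in(0,1/10)$. Take a smooth Whitney partition of unity $\chi_i$ on $\Omega$. Here $\chi_i$ is supported in $B(y_i,\kappa d_i)$ with $d_i=d(y_i)$, we have $|\nabla\chi_i|\lesssim_\kappa1/d_i$, and the discs $B_i=B(y_i,d_i/2)$ have overlap $O_\kappa(1)$. Apply \eqref{config} to $\chi_ib$. It shows that the nonzero fields $\chi_i(x_a)\Sigma_a$, if there are any, form a configuration with
\[
G^i=\chi_iG+\sum_a(\chi_i(x_a)-\chi_i)\Sigma_a,\qquad V^i=\chi_iV+\Big(G-\sum_a\Sigma_a\Big)\nabla\chi_i .
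\]
Call its mass, mean and defect $m^i$, $Y^i$ and $\ep^i$.

By \eqref{CZ}, $\sum_i\|G^i\|_1\lesssim_\kappa\ep$. If the support of $\Sigma_a$ meets that of $\chi_i$, then $\pi x_a\in B_i$. Since $\mu(B_i)\lesssim d_i^2$,
\[
\|V^i\|_1\lesssim_\kappa\|\chi_iV\|_1+\mu(B_i)/d_i\lesssim\|\chi_iV\|_1+\mu(B_i)^{1/2}.
\]
Thus $\sum_i\|V^i\|_1^2\lesssim_\kappa1$. Each atom occurs in $O_\kappa(1)$ of the new configurations, so Cauchy-Schwarz gives $\sum_im^i\ep^i\lesssim_\kappa\ep$.

It follows that every weak limit of the probability measures $\sum_im^i\delta_{Y^i}$ is carried by $\mathcal S$. Its barycenter is the extreme point $Y$, so it equals $\delta_Y$. Therefore
\begin{equation}\label{var}
\sum_im^i|Y^i-Y|^2\to0 .
\end{equation}

\emph{Step 3: a test field.} Let $\beta=\frac{y}{2\pi|y|^2}*1_\Omega$ on $\R^2$. Then $\dv\beta=1_\Omega$ and $\|\beta\|_\infty+\|D\beta\|_2\lesssim|\Omega|^{1/2}\lesssim1$. Moreover, $D\beta$ is harmonic in $\Omega$. Hence, for $y\in\Omega$,
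\begin{equation}\label{harm}
|D\beta|+d(y)|D^2\beta|\lesssim H(y):=d(y)^{-1}\|D\beta\|_{L^2(B(y,d(y)/2))}\qquad\text{on }B(y,d(y)/4).
\end{equation}
If $|z-y|<d(y)/2$, then $d(y)\sim d(z)$ and $y\in B(z,d(z))$. So Fubini's theorem and \eqref{CZ} give
\begin{equation}\label{carl}
\int_\Omega H^2\,d\mu\lesssim\|D\beta\|_2^2\lesssim1 .
\end{equation}
Set $b=(\beta_1/Y_{11},\beta_2/Y_{22},0)$, so that $Db:Y=1$ over $\Omega$.

We test \eqref{config} with $b*\varphi_\delta$, where $\varphi_\delta$ is a radial mollifier on $\R^2$. For small $\delta$, mollification does not change $Db$ on the balls $B(x_a,r_a)$. The function $(\pi_\#|G|)*\varphi_\delta$ has integral at most $\ep$, and it satisfies the second bound in \eqref{CZ} up to a constant. It therefore satisfies \eqref{carl} in place of $\mu$, and it is $O(1)$ outside $\Omega$. By Cauchy-Schwarz, the right side of \eqref{config} is $O(\ep^{1/2})$. On the left side, \eqref{CZ}, \eqref{harm} and \eqref{carl} allow us to replace $Db$ by $Db(x_a)$ at a total cost $O(\ep)$. Thus $\sum_am_aDb(x_a):Y_a\to0$, and
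\[
1+o(1)=\sum_{i,a}\chi_i(x_a)m_a\,Db(x_a):(Y-Y_a)=\sum_im^iDb(y_i):(Y-Y^i)+O(\kappa).
\]
The last step uses \eqref{harm} and \eqref{carl}, with constants independent of $\kappa$. These bounds also give $\sum_im^i|Db(y_i)|^2\lesssim1$, so the last sum tends to zero by \eqref{var}. For small $\kappa$ this is a contradiction.
\end{proof}

\subsection{Positivity of the averages}

\begin{proof}[Proof of Proposition \ref{psd}]
If $|J|N(t)^2\le S'$ for some $t\in J$, then Lemma \ref{ap}(i), centered at $t$, gives $S\lesssim_{S'}1$. So $|J|\inf_JN^2\to\infty$ as $S\to\infty$, uniformly in $t_0$. By \eqref{VJ} and \eqref{conc},
\[
\|V_J\|_1=o(|J|^{1/2})\qquad(S\to\infty).
\]
Divide $J$ into intervals $J_a$ at the points $t_{a+1}=t_a+N(t_a)^{-2}$, truncating the last interval. There are finitely many, since $N$ is locally bounded, and $\sum_aN(t_a)^{-2}\le2|J|$.

Let $\delta>0$. The set $\Sigma(\cC)$ is compact in $L^1$. By Lemma \ref{ap}(i), there is $\Lambda_\delta$ such that for $t\in J_a$ the $L^1$ norm of $\Sigma(u(t))$ outside $B_a=B(x(t_a),\Lambda_\delta/N(t_a))$ is at most $\delta$. Let $\Sigma_a$ be the restriction of $\int_{J_a}\Sigma(u(t))\,dt$ to $B_a$, plus the constant matrix on $B_a$ which makes its integral equal to $\int_{J_a}\Theta(u(t))\,dt$.

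By \eqref{trace}, these are atoms with $m_a\sim|J_a|$ and with $C_0$ depending only on $u$. By \eqref{VJ}, they form a configuration with $V=V_J$ and $\|G\|_1\le2\delta|J|$. Its defect is $\lesssim\delta+\Lambda_\delta|J|^{-1/2}\|V_J\|_1$. This is as small as we like if we choose $\delta$ small and then $S$ large. Lemma \ref{thin} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{proofkey}

Let $c_0\in(0,1)$ be the exponent in Lemma \ref{gain}, and put $\eta=c_0/40$. We use two small parameters $\theta$ and $\nu$. Implicit constants do not depend on them until we fix $\theta$ in Section \ref{concl}. Set
\[
h=P_{>\nu}u,\qquad\rho=|h|^2,\qquad p=p(h),\qquad\mathcal E=P_{>\nu}F(u)-F(h).
\]
Then $\|h\|_2\lesssim\nu^{-1}$. By \eqref{conc} and $N\ge1$, we have $\sup_t\|\nabla(u-h)\|_2\to0$ as $\nu\to0$. Lemma \ref{L4} and Bernstein's inequality give $\|\mathcal E\|_{6/5}\lesssim\nu^{1/4}$. Hence
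\begin{equation}\label{cont}
\partial_t\rho=-2\dv p+\sigma,\qquad\sigma:=-2\Im(\bar h\mathcal E),\qquad\|\sigma\|_1\lesssim\nu^{1/4}.
\end{equation}

\subsection{The weight}

Let $\psi_r(z)=e^{-|z|^2/r^2}$ and
\[
I_r(t)=\int(\psi_r*\rho)\rho=\pi^{3/2}r^3\int e^{-r^2|\xi|^2/4}|\hat\rho|^2d\xi,\qquad\cM_r(t)=-\int(\nabla\psi_r*\rho)\cdot p .
\]
The function $I_r$ increases in $r$, while $r^{-3}I_r$ decreases. So there is a unique $R=R(t)$ with $I_R=\theta R^4$. Since $\psi_r$ is positive definite, $\|\psi_r*\rho\|_\infty\le I_r^{1/2}$. By \eqref{cont}, the bound $|\nabla\psi_r|\lesssim\psi_{2r}/r$ and Cauchy-Schwarz,
\begin{equation}\label{Ir}
\partial_tI_r=-4\cM_r+O(\nu^{1/4}I_r^{1/2}),\qquad|\cM_r|\lesssim r^{-1}I_r^{3/4}.
\end{equation}

Fix a smooth non-increasing function $\varphi$ with $\varphi=1$ on $[0,1]$ and $\varphi=0$ on $[2,\infty)$. Put $\omega_r(t)=\varphi(I_r/\theta r^4)$. This is non-decreasing in $r$, equal to $0$ for $r\le R/2$ and to $1$ for $r\ge R$. Define
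\[
\Psi(t,z)=\int_0^\infty\omega_r(t)\,r^\eta(1-\psi_r(z))\,dr,\qquad w(t,z)=(R^2+|z|^2)^{(\eta-1)/2},
\]
\[
A=D^2\Psi*\rho,\qquad m=w*\rho,\qquad\cD=-\int(\Delta^2\Psi*\rho)\rho .
\]

\begin{lemma}\label{weight}
If $\theta$ and $\nu$ are small, the following hold at each time, with $N=N(t)$.
\begin{enumerate}
\item[(i)] $RN\gtrsim\theta^{-1/4}$ and $R\gtrsim\|h\|_4^4$.
\item[(ii)] $D^2\Psi\sim wI$ and $|D^3\Psi|\lesssim w/R$. Hence $A\sim mI$ and $|\nabla A|+|\nabla m|\lesssim m/R$.
\item[(iii)] $\cD\gtrsim\theta R^{1+\eta}+\int\rho\,|\nabla m|^2/m$.
\item[(iv)] $|\partial_tA(t,x)|\lesssim(\theta^{1/4}+\nu^{1/4})N^2m(t,x)$ for $|x-x(t)|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For small $\nu$, the first bound in \eqref{conc} holds for $h$. So $I_r\gtrsim N^{-4}$ for $r\ge1/N$, which gives the first claim. Since $\|\rho\|_{\dot H^{1/2}}\lesssim\|\nabla\rho\|_{3/2}\lesssim1$, we also have $\|\rho\|_2^2\lesssim R^{-3}I_R+R\|\rho\|_{\dot H^{1/2}}^2\lesssim R$.

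(ii) The tangential eigenvalue of $D^2\Psi$ is $\tau=2\int\omega_rr^{\eta-2}\psi_r\,dr\sim w$. The radial eigenvalue is
\[
\tau-2\int\omega_rr^{\eta-1}\partial_r\psi_r\,dr=\eta\tau+2\int(\partial_r\omega_r)r^{\eta-1}\psi_r\,dr\in[\eta\tau,\tau].
\]
The bound on $D^3\Psi$ follows from $|D^3\psi_r|\lesssim r^{-3}\psi_{2r}$.

(iii) By considering $R|\xi|\le1$ and $R|\xi|\ge1$ separately, we see that
\[
|\xi|^4\int_R^\infty r^{\eta+3}e^{-r^2|\xi|^2/4}dr\gtrsim\int_R^\infty r^{\eta-1}e^{-r^2|\xi|^2/4}dr .
\]
Plancherel's theorem then gives
\[
\cD\gtrsim\int_R^\infty r^{\eta-4}I_r\,dr\sim\iint(R+|x-y|)^{\eta-3}\rho(x)\rho(y)\,dx\,dy .
\]
The middle expression is $\gtrsim R^{\eta-3}I_R=\theta R^{1+\eta}$. For the other term, use $|\nabla m|^2/m\le(|\nabla w|^2/w)*\rho$.

(iv) By \eqref{Ir} and (i), $|\partial_t\omega_r|\lesssim|\partial_tI_r|/I_r\lesssim(\theta^{1/4}+\nu^{1/4})N^2$ for $R/2\le r\le R$, and $\partial_t\omega_r=0$ otherwise. This controls $(\partial_tD^2\Psi)*\rho$. By \eqref{cont} and (ii),
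\[
|D^2\Psi*\partial_t\rho|\lesssim R^{-1}(w(0)m)^{1/2}+\nu^{1/4}w(0).
\]
Finally, $w(0)\lesssim N^2m(x)$ for $|x-x(t)|\le R$, by \eqref{conc}.
\end{proof}

\subsection{The main term}

Define
\[
\cB(t)=\int A:\Big(\Re(\nabla\bar h\otimes\nabla h)-\tfrac13|h|^6I\Big)dx-\iint p(x)\cdot D^2\Psi(x-y)p(y)\,dx\,dy .
\]

\begin{lemma}\label{freeze}
Let $\ep>0$ be small. If $\theta$ and $\nu$ are small enough, then for all $t$,
\[
\cB+\tfrac18\cD\ge A(t,x(t)):\Theta(u(t))-C\ep\,m(t,x(t)).
\]
\end{lemma}

\begin{proof}
Write $A_0$ and $m_0$ for the values at $x(t)$. By compactness and Lemma \ref{ap}(ii), there is $\Lambda=\Lambda(\ep)$ such that, for small $\nu$, the ball $B=B(x(t),\Lambda/N(t))$ satisfies
\[
\|\nabla h\|_{L^2(B^c)}+\|h\|_{L^6(B^c)}\le\ep,\qquad\Big|\int_Bp\Big|\le\ep\|h\|_{L^2(B)} .
\]
For small $\theta$, the radius of $B$ is at most $\ep R$. Then $A=A_0+O(\ep m_0)$ and $m\sim m_0$ on $2B$, and $w(0)\|h\|_{L^2(B)}^2\lesssim m_0$. In particular,
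\[
\int_BA:\Re(\nabla\bar h\otimes\nabla h)-\frac13\int_{2B}(\tr A)|h|^6=A_0:\Theta(u(t))+O(\ep m_0).
\]

Next, consider the double integral in $\cB$. The region $B\times B$ contributes at most a constant times
\[
w(0)\Big|\int_Bp\Big|^2+\ep\,w(0)\|p\|_{L^1(B)}^2\lesssim\ep m_0 .
\]
By Cauchy-Schwarz, the two mixed regions contribute $\lesssim\|p\|_{L^1(B)}\,\ep\,(w(0)m_0)^{1/2}\lesssim\ep m_0$. Since $D^2\Psi$ is even and non-negative, the region $B^c\times B^c$ contributes at most $\int_{B^c}A:(p\otimes p)/\rho$. Now use the identity
\[
\Re(\nabla\bar h\otimes\nabla h)=\nabla|h|\otimes\nabla|h|+(p\otimes p)/\rho .
\]
Altogether,
\[
\cB\ge A_0:\Theta(u(t))-C\ep m_0+c\int_{B^c}m|\nabla|h||^2-C\int_{(2B)^c}m|h|^6 .
\]

Let $\chi$ be a standard cutoff with $\chi=0$ on $B$ and $\chi=1$ outside $2B$. By H\"older, Sobolev and Lemma \ref{weight}(iii),
\[
\int_{(2B)^c}m|h|^6\lesssim\ep^4\|\nabla(\chi m^{1/2}|h|)\|_2^2\lesssim\ep^4\Big(\int_{B^c}m|\nabla|h||^2+m_0+\cD\Big).
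\]
For small $\ep$ this proves the lemma.
\end{proof}

\begin{lemma}\label{average}
There is $S$ such that, for all small enough $\theta,\nu$ and all $J_0=[t_0,t_0+SN(t_0)^{-2}]$,
\[
\int_{J_0}\big(\cB+\tfrac18\cD\big)\,dt\ge0 .
\]
\end{lemma}

\begin{proof}
Let $A_0$ and $m_0$ be the values at $(t_0,x(t_0))$. Since $A_0\sim m_0I$, Proposition \ref{psd} and \eqref{trace} let us fix $S$, independently of $\theta$ and $\nu$, so that
\[
A_0:\int_{J_0}\Theta(u(t))\,dt\gtrsim m_0|J_0| .
\]
Let $t\in J_0$. By Lemma \ref{ap}(i) and Lemma \ref{weight}(i), $N(t)\sim_SN(t_0)$ and $|x(t)-x(t_0)|\lesssim_S\theta^{1/4}R(t)$. Apply Lemma \ref{weight}(iv) with Gronwall's inequality at the point $x(t_0)$, and then Lemma \ref{weight}(ii). This gives $A(t,x(t))=A_0+o(1)m_0$ as $\theta,\nu\to0$, uniformly in $t$ and $t_0$. The claim now follows from Lemma \ref{freeze}.
\end{proof}

\subsection{Conclusion}\label{concl}

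Fix $S$ and $\theta$ as in Lemma \ref{average}. Let $T$ be large and $\nu=T^{-1/10}$. Let $\Psi^T$ be defined like $\Psi$, with the integral restricted to $r\le T$, and put
\[
b=\nabla\Psi^T*\rho,\qquad\cM(t)=\int b\cdot p=\int_0^T\omega_rr^\eta\cM_r\,dr .
\]
Since $|\nabla\Psi^T|\lesssim T^\eta$, we have $|\cM|\lesssim T^\eta\nu^{-3}$. Let $\cB^T$ and $\cD^T$ be formed with $\Psi^T$ in place of $\Psi$. By \eqref{mom} and \eqref{cont},
\begin{equation}\label{Mprime}
\cM'=2\cB^T+\frac12\cD^T+\int_0^T(\partial_t\omega_r)r^\eta\cM_r\,dr+\mathrm{Err},
\end{equation}
where
\[
\mathrm{Err}=-2\Re\la\mathcal E,X_bh\ra+\int(\nabla\Psi^T*\sigma)\cdot p .
\]

For $n=2,4$ we have $|D^n(\Psi-\Psi^T)|\lesssim T^{\eta+1-n}$. So replacing $\cB^T,\cD^T$ by $\cB,\cD$ costs $O(T^{\eta-1}\nu^{-2})$. For the third term, \eqref{Ir} and $\varphi'\le0$ give
\[
(\partial_t\omega_r)\cM_r=\frac{|\varphi'(I_r/\theta r^4)|}{\theta r^4}\Big(4\cM_r^2+O(\nu^{1/4}I_r^{1/2})\cM_r\Big)\ge-C\nu^{1/2}1_{[R/2,R]}(r).
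\]
That term is therefore at least $-C\nu^{1/2}R^{1+\eta}$. For large $T$ it is absorbed by $\frac18\cD$, by Lemma \ref{weight}(iii). Thus
\[
cR^{1+\eta}+2\big(\cB+\tfrac18\cD\big)\le\cM'+CT^{\eta-1}\nu^{-2}+|\mathrm{Err}| .
\]

Let $|J|=T$. Since $N\ge1$ and $N$ is locally bounded, we can cover $J$ by consecutive intervals as in Lemma \ref{average}, of total length at most $T+S\le2T$. Integrating over their union and using Lemma \ref{err}, we get
\[
\int_JR^{1+\eta}dt\lesssim T^\eta\big(\nu^{-3}+\nu^{c_0}K(T)\big).
\]
By Lemma \ref{weight}(i), $\|h\|_4^4\lesssim R\le T^{-1}+T^\eta R^{1+\eta}$. By \eqref{GMO} and Lemma \ref{gain},
\[
\int_J\|P_{\le\nu}u\|_4^4\,dt\lesssim\sum_{2^j\le4\nu}4^{-j}\|u_j\|_{L^2_tL^\infty_x(J)}^2\lesssim\nu^{2c_0}K(T).
\]
Taking the supremum over $J$, we find
\[
K(T)\lesssim T^{2\eta}\big(\nu^{-3}+\nu^{c_0}K(T)\big)\le T^{2/5}+T^{-c_0/20}K(T).
\]
Since $K(T)$ is finite, the last term can be absorbed for large $T$. This proves Proposition \ref{key}. \qed

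\appendix

\section{Low Frequency Estimates}\label{app}

Here $u$ is the solution from Theorem \ref{KVthm}. We use the refined Sobolev inequality \cite{GMO}
\begin{equation}\label{GMO}
\|v\|_4^2\lesssim\|\nabla v\|_2\,\sup_j2^{-j}\|v_j\|_\infty .
\end{equation}
The kernel $k_j(s,z)$ of $e^{-is\Delta}Q_j$, $s>0$, satisfies
\begin{equation}\label{kernel}
|k_j(s,z)|\lesssim(4^{-j}+s)^{-3/2},\qquad|k_j(s,z)|\lesssim2^{4j}(4^{-j}+s)/|z| .
\end{equation}
The first bound is the dispersive estimate, and the second follows from one integration by parts. The next lemma is \cite[Lemma 3.1]{SZ}, which adapts \cite[Section 6]{KV}. We include the short proof.

\begin{lemma}\label{L4}
We have $\sup_t\|u(t)\|_4<\infty$.
\end{lemma}

\begin{proof}
Let $a_j=2^{-j}\|u_j\|_{L^\infty_{t,x}}$. By \eqref{GMO}, it suffices to bound $a_j$. Bernstein's inequality gives $a_j\lesssim2^{-j/2}$, while \eqref{nowaste} and the dispersive estimate give $a_j\lesssim\sup_t\|Q_jF(u)\|_1$.

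Given $\ep>0$, choose $\nu$ so that $v=P_{\le\nu}u$ satisfies $\sup_t\|\nabla v\|_2\le\ep$. Then $\|F(u)-F(v)\|_1\lesssim\|u-v\|_3\le C_\ep$. With $v'=P_{\le2^j}v$ and $v''=v-v'$,
\[
\|Q_jF(v)\|_1\lesssim2^{-j}\|\nabla F(v')\|_1+\||v'|^4v''\|_1+\|v''\|_5^5\lesssim\ep^42^{-j}\|v'\|_\infty+\ep^3\|v''\|_4^2 .
\]
Put $a_j^*=\sup_i\min\{1,2^{(i-j)/2}\}a_i$, which is finite. Applying \eqref{GMO} to $v''$, we obtain $a_j\le C_\ep+C\ep^4a_j^*$. Since $(a^*)^*=a^*$, it follows that $a_j^*\le C_\ep+C\ep^4a_j^*$. Now take $\ep$ small.
\end{proof}

The power gain comes from the fact that $u$ cannot stay in one place for long. The next lemma is a variant of Bourgain's localized Morawetz estimate \cite{B}, with a nearly quadratic weight.

\begin{lemma}\label{occ}
There is $\alpha\in(0,1)$ such that for every interval $J$, every $y\in\R^3$ and $0<r\le|J|^{4/7}$,
\[
\int_J\int_{|x-y|\le r}|u|^6\,dx\,dt\lesssim\big(r|J|^{-4/7}\big)^\alpha|J| .
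\]
\end{lemma}

\begin{proof}
Let $y=0$, $\Lambda=|J|^{4/7}$ and $w=(r^2+|x|^2)^{-\alpha/2}$. Let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on the unit ball. Apply \eqref{mom} with
\[
b=\nabla\big[(r^2+|x|^2)^{1-\alpha/2}\chi(x/\Lambda)\big].
\]
For $|x|\le\Lambda$ we have $Db=2wI+O(\alpha w)$ and $\Delta\dv b=O(\alpha w/|x|^2)$. For $|x|\ge\Lambda$ we have $w+|Db|+|x|^2|\Delta\dv b|\lesssim\Lambda^{-\alpha}$. Put $v=w^{1/2}u$. By \eqref{sob} and Hardy's inequality,
\[
\int w|u|^6\le\|u\|_6^4\|v\|_6^2\le(M_c/M_*)^4\|\nabla v\|_2^2,\qquad\|w^{1/2}\nabla u-\nabla v\|_2\lesssim\alpha\|\nabla v\|_2 .
\]
Therefore, for small $\alpha$,
\[
\frac d{dt}\int b\cdot p(u)\ge4\big(1-(M_c/M_*)^4-C\alpha\big)\|\nabla v\|_2^2-C\Lambda^{-\alpha}\ge c\int w|u|^6-C\Lambda^{-\alpha}.
\]
By Lemma \ref{L4}, $|\int b\cdot p(u)|\lesssim\Lambda^{1-\alpha}\|u\|_{L^2(|x|\le2\Lambda)}\lesssim\Lambda^{7/4-\alpha}=\Lambda^{-\alpha}|J|$. Integrate over $J$.
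\end{proof}

\begin{lemma}\label{gain}
There is $c_0\in(0,1)$ such that for all $j$ and all intervals $J$,
\[
2^{-j}\|u_j\|_{L^2_tL^\infty_x(J)}\lesssim\min\{1,2^{c_0j}\}K(|J|)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\mu=2^j$ and $K=K(|J|)$. By \eqref{nowaste},
\[
|u_j(t,y)|\le\int_0^\infty\!\!\int|k_j(s,y-x)|\,|u(t+s,x)|^5\,dx\,ds .
\]
We have $\|f(\cdot+s)\|_{L^2(J)}\lesssim K^{1/2}$ for every $s$. So \eqref{kernel} and Minkowski's inequality give the claim for $j\ge0$.

For $j<0$, put $\ep=\alpha/100$, $\tau=\mu^{-2-\ep}$ and $r=\mu^{-1-3\ep}$. In the same way, the region $s>\tau$ contributes $\lesssim\tau^{-1/2}K^{1/2}=\mu^{1+\ep/2}K^{1/2}$ to the $L^2_tL^\infty_x$ norm. The region $s\le\tau$, $|x-y|>r$ contributes $\lesssim\mu^4\tau^2r^{-1}K^{1/2}=\mu^{1+\ep}K^{1/2}$. By Cauchy-Schwarz and Lemma \ref{occ}, the remaining region is bounded, uniformly in $y$, by
\[
C\mu^3\Big(\int_t^{t+\tau}\|u(s)\|_4^4\,ds\Big)^{1/2}\big(\mu^{\alpha(1/7-3\ep)}\tau\big)^{1/2}.
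\]
Its $L^2(J)$ norm is $\lesssim\mu^{1-\ep+\alpha(1/7-3\ep)/2}K^{1/2}\le\mu^{1+\ep}K^{1/2}$. Take $c_0=\ep/2$.
\end{proof}

\begin{lemma}\label{err}
The error in \eqref{Mprime} satisfies $\int_J|\mathrm{Err}|\,dt\lesssim T^\eta\nu^{c_0}K(T)$ whenever $|J|\le2T$.
\end{lemma}

\begin{proof}
Put
\[
g(t)=\nu^{-1}\sum_j\min\{1,\nu^24^{-j}\}\|u_j(t)\|_\infty .
\]
Lemma \ref{gain} and $K(2T)\le2K(T)$ give $\|g\|_{L^2(J)}\lesssim\nu^{c_0}K(T)^{1/2}$. Since $\|f\|_{L^2(J)}\lesssim K(T)^{1/2}$, it suffices to prove that $|\mathrm{Err}|\lesssim T^\eta fg$.

Let $P=P_{\le\nu}$, $l=Pu$ and $a=\sum_k\partial_k\Psi^T*p_k$. Using the identity after \eqref{mom} and $\Im(\bar uF(u))=0$, we obtain
\begin{align*}
\Re\la\mathcal E,X_bh\ra&=\frac13\int(\dv b)(|u|^6-|h|^6)-\Re\la F(u),X_bl+PX_bh\ra,\\
\Big|\int(\nabla\Psi^T*\sigma)\cdot p\Big|&=2\big|\Im\la F(u),al+P(ah)\ra\big| .
\end{align*}
We have $|\nabla\Psi^T|+|z||D^2\Psi^T|\lesssim T^\eta$. With Hardy's inequality, this gives
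\[
\nu\|b\|_\infty+\|Db\|_\infty+\|a\|_\infty\lesssim T^\eta\nu^{-1}.
\]
Also $\|l\|_\infty+\nu^{-1}\|\nabla l\|_\infty\lesssim\nu g$ and $\||u|^6-|h|^6\|_1\lesssim\|l\|_\infty f$. These bounds handle the first integral and the terms containing $l$. In $PX_bh$ and $P(ah)$ we write $h=\sum_jQ_j^2h$, and the same bounds handle the terms with $2^j\le16\nu$.

For $2^j>16\nu$, the frequency supports allow us to replace $b$ and $a$ by $P_{>2^{j-3}}b$ and $P_{>2^{j-3}}a$. Integrating the bound $\|P_{>\mu}D^n\psi_r\|_1\lesssim r^{3-n}(1+\mu r)^{-10}$ in $r$ gives
\[
\|P_{>\mu}D^n\Psi^T\|_1\lesssim T^\eta\mu^{n-4},\qquad n=1,2 .
\]
Finally, $\|P\|_{L^1\to L^\infty}\lesssim\nu^3$, $\|\rho\|_1\lesssim\nu^{-2}$ and $\|p\|_1\lesssim\nu^{-1}$. Therefore
\[
\|PX_bQ_j^2h\|_\infty+\|P(aQ_j^2h)\|_\infty\lesssim T^\eta\nu\,4^{-j}\|u_j\|_\infty .
\]
The sum over these $j$ is $\lesssim T^\eta g$, which completes the proof.
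\end{proof}

\end{document}
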